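\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trop}{B}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\CH}{CH}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defconst}[theorem]{Definition and Construction}
\theoremstyle{remark}
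\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Roots of tropical and algebraic cycles via piecewise polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fundamental theorem of algebra for tropical intersection theory: with rational coefficients, every monic homogeneous polynomial over the ring of tropical cycles in $\R^n$ or in a matroid variety splits into linear factors. In particular, every cycle of codimension $k$ is the $k$-th power of a single divisor. We deduce that arbitrary rational Chow classes of codimensions $1,\ldots,k$ on a smooth quasi-projective variety become the elementary symmetric functions of $k$ divisors after a birational modification. Both statements fail with integer coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Tropical intersection theory, as set up in \cite{AR}, is built from one operation: cutting a cycle with a rational function. It is therefore a basic question which cycles can be reached by this operation. Katz and Payne \cite{KP} identified tropical fans in $\R^n$ with piecewise polynomials modulo linear functions, and Fran\c{c}ois \cite{Fra} showed that each subcycle of a matroid variety is cut out by a cocycle, that is, locally by a sum of products of rational functions. Later, Allermann, Hampe and Rau \cite{AHR} proved that hypersurfaces generate the ring of all cycles in $\R^n$, and Gross and Shokrieh \cite{GS} extended the duality between cocycles and cycles to all tropical manifolds. These results produce sums of complete intersections. We show that over $\Q$ one summand is enough, and that all of its factors can be taken equal.

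Our main result is proved in the third section (theorem \ref{main}). Given piecewise polynomials $\alpha_1,\ldots,\alpha_k$ of degrees $1,\ldots,k$ with rational coefficients, we construct piecewise linear functions $\varphi_1,\ldots,\varphi_k$ with rational slopes such that
\[T^k+\alpha_1T^{k-1}+\ldots+\alpha_k\equiv(T+\varphi_1)\cdots(T+\varphi_k)\]
modulo linear functions. There is no hypothesis on the dimension or on signs, and no extension of the field $\Q$ is needed. A root is built cone by cone. To cross a cone we cut the partial root along a hypersurface, and this hypersurface comes from splitting a polynomial of degree $k-1$.

The fourth section contains the tropical consequences. If $X$ is $\R^n$ or a matroid variety, then every subcycle of codimension $k\geq1$ has the form $\varphi^k\cdot X$ (theorem \ref{tropical}). In convex geometry this says that every linear combination of mixed volume functionals of polytopes comes from a single virtual polytope (corollary \ref{mixed}). Using Steenrod operations we also show that every prime is needed in the denominators, already for writing cycles as complete intersections (proposition \ref{primes}).

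In the fifth section we pass to algebraic geometry. Vishik \cite[section 6.1]{Vis} and Molcho, Pandharipande and Schmitt \cite[theorem 20]{MPS} proved that a Chow class on a smooth variety becomes a polynomial in divisors after blowing up. We show that with rational coefficients it becomes a power of one divisor. More generally, the splitting principle holds birationally for arbitrary classes of codimensions $1,\ldots,k$, whether or not they are the Chern classes of a bundle of rank $k$ (theorem \ref{algebraic}).

Two ideas in the proof are borrowed. Folding a piecewise linear solution of a quadratic equation, and replacing it by a cone over a star-shaped hypersurface, go back to the constructions of piecewise linear isometries by Zalgaller \cite{Zal} and Brehm \cite{Bre}; our case $k=2$ is modelled on them. The identity $fg=\max\{f,g\}\cdot\min\{f,g\}$ underlies Esterov's proof of a relation of Gusev between mixed volumes \cite[section 1]{Est}.

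\section{Piecewise polynomials and bounded families}

This section fixes the notation and introduces the uniformity condition which is carried through the main induction.

Let $V$ be a real vector space with a lattice and a norm. Unless stated otherwise, fans, linear maps, and all vectors and constants that we choose are rational. We write $\PP^k(\Sigma)$ for the space of continuous functions on $V$ whose restriction to each cone of the complete fan $\Sigma$ is a homogeneous polynomial of degree $k$ with coefficients in $\Q$. The union over all $\Sigma$ is denoted by $\PP^k(V)$. The graded ring $\PP^*(V)$ is generated in degree $1$ (see \cite{Bri} or \cite[proposition 3.12]{Fra}). We write $f\equiv g$ if $f-g$ lies in the ideal generated by the linear functions on $V$. We use the same symbol in $\PP^*(V)[T]$, where $T$ has degree $1$. The linear span of a cone $\tau$ is denoted by $V_\tau$.

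A piece of $\varphi\in\PP^1(V)$ is a linear function which agrees with $\varphi$ on a non-empty open set. The slopes of $\varphi$ along a vector $a$ are the values of its pieces at $a$. We call $\varphi$ $\eps$-close to a linear function $\ell$ if all its pieces have distance at most $\eps$ from $\ell$ in the dual norm.

\begin{definition}
Let $\lambda$ run through an arbitrary index set. A family $\varphi_\lambda\in\PP^1(V)$ is bounded if the number of pieces of $\varphi_\lambda$ and their norms are bounded independently of $\lambda$. For $k\geq1$, a family in $\PP^k(V)$ is bounded if it is a finite sum of products of $k$ bounded families in $\PP^1(V)$. In $\PP^0(V)=\Q$ the word has its usual meaning. Families of vector-valued functions, or of polynomials in $T$, are bounded if their coordinates or coefficients are.
\end{definition}

For instance, a family contained in a bounded subset of the finite-dimensional space $\PP^k(\Sigma)$ is bounded. In general, however, the members of a bounded family are not defined on a common fan.

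\begin{lemma}\label{bounded}
Bounded families have the following properties.
\begin{enumerate}
\item They are closed under sums and products, under maxima and minima in degree $1$, and under composition with bounded families of piecewise linear maps.
\item Let $p_\lambda\in\PP^1(H\times\R)$ be a bounded family whose slopes along $(0,1)$ are bounded below by a positive constant. Then the zero set of $p_\lambda$ is the graph of a function $h_\lambda\in\PP^1(H)$, and the family $h_\lambda$ is bounded.
\item Given bounded families $f_{1,\lambda},\ldots,f_{r,\lambda}$ of positive degrees on $V$, there are $f_1,\ldots,f_r\in\PP^*(\R^N)$ and a bounded family of linear maps $\Phi_\lambda:V\to\R^N$ such that $f_{j,\lambda}=f_j\circ\Phi_\lambda$ for all $j,\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that a piece of a sum or composition is a sum or composition of pieces, and that maxima and minima create no new pieces. In (2), each piece of $h_\lambda$ has the form $-\ell(y)/d$ for a piece $\ell(y)+dt$ of $p_\lambda$.

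For (3) it is enough to treat one family $\varphi_\lambda$ of degree $1$, since we can use separate variables for all factors that occur. A piecewise linear function on $V$ is a maximum of minima of its pieces \cite{Ovc}. As the number of pieces is bounded, finitely many max-min expressions suffice for the whole family. Let $f$ be the sum of these expressions, each in its own block of variables. We let $\Phi_\lambda$ insert the pieces of $\varphi_\lambda$ in the appropriate block and $0$ in all other blocks.
\end{proof}

\section{Splitting polynomials modulo linear functions}

The whole section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $k\geq1$ and $\alpha_j\in\PP^j(V)$ for $j=1,\ldots,k$. Then there are $\varphi_1,\ldots,\varphi_k\in\PP^1(V)$ such that
\[T^k+\alpha_1T^{k-1}+\ldots+\alpha_k\equiv(T+\varphi_1)\cdots(T+\varphi_k).\]
In particular, for every $f\in\PP^k(V)$ there is $\varphi\in\PP^1(V)$ with $f\equiv\varphi^k$.
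\end{theorem}

\begin{example}
On $\R^2$ put $x_+=\max\{x,0\}$, $y_+=\max\{y,0\}$ and $\varphi=\max\{x,y,0\}$. The function $x_+y_+$ is not a square in $\PP^*(\R^2)$, because $xy$ is not the square of a linear function. Nevertheless
\[\varphi^2=x_+y_++x\cdot(\varphi-y_+)+y\cdot(\varphi-x_+)\equiv x_+y_+.\]
\end{example}

For the induction on $k$ we need a stronger statement, in which the linear functions of $x\in V$ are replaced by the linear functions of $x-T\xi$ for a short vector $\xi$.

\begin{notation}
From now on each index $\lambda$ comes with a rational vector $\xi_\lambda\in V$. A statement holds for small $\lambda$ if there is $\delta>0$ such that it holds whenever $|\xi_\lambda|<\delta$. Families only have to be defined for small $\lambda$, and we decrease $\delta$ finitely many times without comment. We usually drop the index $\lambda$.

Let $K\subseteq V$ be a closed cone, not necessarily convex. A statement holds near $K$ if, for small $\lambda$, it holds on an open cone which contains $K\setminus\{0\}$ and does not depend on $\lambda$.
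\end{notation}

\begin{proposition}\label{split}
Let $P=P_\lambda\in\PP^*(V)[T]$ be a bounded family of monic homogeneous polynomials of degree $k\geq1$ in $T$. Then, for small $\lambda$,
\[P(x,T)=\prod_{i=1}^k\bigl(T-\psi_i(x)\bigr)+\pair{W(x,T)}{x-T\xi},\]
where $\psi_i\in\PP^1(V)$ and $W\in V^\vee\otimes\PP^*(V)[T]$ are bounded families and $W$ is homogeneous of degree $k-1$.
\end{proposition}

For $k=1$ this is trivial, with $W=0$. \emph{We now fix $k\geq2$ and assume that proposition \ref{split} holds in degree $k-1$, for all vector spaces and all index sets.} Our task is to find one root. We first introduce a language for partial roots.

\begin{definition}
An equation on $V$ consists of the vectors $\xi=\xi_\lambda$ and a family $P=\sum_{j=0}^k\alpha_jT^{k-j}$. Here $\alpha_j$ ranges over a bounded subset of $\PP^j(\Sigma)$ for one fixed complete fan $\Sigma$, and $\alpha_0$ is bounded below by a positive constant. We regard $P$ as a function on $V\times\R$. We denote by $A=A_\lambda$ the space of linear functions on $V\times\R$ which vanish at $(\xi,1)$.

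A candidate is a bounded family $\cc=(\varphi,w)$ with $\varphi\in\PP^1(V)$ and $w\in A\otimes\PP^{k-1}(V)$. We always write $\gamma(x)=(x,\varphi(x))$. The defect of $\cc$ is
\[D_\cc:=P(\gamma)-\pair{w}{\gamma}\in\PP^k(V).\]
A solution is a candidate whose defect is zero.
\end{definition}

\begin{definition}\label{moves}
The following operations on candidates are called moves.

For $k\geq3$, a move is given by a bounded family $\omega\in\bigwedge^2A\otimes\PP^{k-2}(V)$. It replaces $(\varphi,w)$ by $(\varphi,w+\omega(\gamma,\cdot))$.

For $k=2$, a move is given by a bounded family $\mu\in A$. Put $o=(0,1)\in V\times\R$. As $\mu(o)=-\mu(\xi,0)$, the number $\alpha_0-\mu(o)$ is bounded below by a positive constant for small $\lambda$. Replacing $(\varphi,w)$ by $(\varphi+d,w+d\mu)$ changes the defect by
\begin{equation}\label{fold}
(\alpha_0-\mu(o))\,d\,(d-d^*),\qquad\text{where }\ d^*=\frac{\mu(\gamma)+\pair{w}{o}-2\alpha_0\varphi-\alpha_1}{\alpha_0-\mu(o)}.
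\end{equation}
The move is this replacement with $d=\min\{0,d^*\}$.
\end{definition}

Moves do not change the defect. They are defined pointwise, so two candidates which agree on some set still agree there after the same move. The key step is that, up to moves, partial solutions can always be extended:

\begin{proposition}\label{extend}
Let $\cc$ be a candidate whose defect vanishes near a closed cone $K$. Then there is a solution which agrees near $K$ with a candidate obtained from $\cc$ by finitely many moves.
\end{proposition}

The proof is an induction on $\dim V$. It uses the following construction and three lemmas.

\begin{defconst}\label{link}
Let $\tau\neq\{0\}$ be a cone of $\Sigma$ and let $O$ be its open star, that is, the union of the relative interiors of the cones containing $\tau$. Let $a$ be a vector in the relative interior of $\tau$ and let $\ell_1,\ldots,\ell_r$ be linear functions with $\ell_j(a)=1$. We put $t=\ell_1$ and $H=\ker t$, and write points of $V$ as $x=y+ta$ with $y\in H$. Then
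\[g:=\min\{\ell_1,\ldots,\ell_r\}=t-h_0(y)\]
for some $h_0\in\PP^1(H)$. Finally let $s\geq1$ and $b=(a,s)\in V\times\R$. None of these data depends on $\lambda$.

Let $\hat\alpha_j$ be the piecewise polynomial which is given on $\sigma+V_\tau$ by the same polynomial as $\alpha_j$ on $\sigma$, for each cone $\sigma\supseteq\tau$ of $\Sigma$. The function $\hat P=\sum\hat\alpha_jT^{k-j}$ agrees with $P$ on $O\times\R$, and it is polynomial along every line parallel to $b$.

If $s|\xi|$ is small, we can define
\[\ell'_j(x,T):=\frac{\ell_j(x-T\xi)}{\ell_j(a-s\xi)},\qquad t':=\ell'_1,\qquad\bar A:=\{\mu\in A:\mu(b)=0\}.\]
The $\ell_j'$ lie in $A$ and satisfy $\ell'_j(b)=1$. The projection $\pr:V\times\R\to H\times\R$, $(x,T)\mapsto(y,T-st)$ has kernel $\R b$. There are piecewise polynomials $\bar P$ on $H\times\R$ and $R$ on $V\times\R$ determined by
\[\bar P(\pr\zeta)=\hat P(\zeta-t'(\zeta)b),\qquad \hat P=\bar P\circ\pr+t'R.\]
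Explicitly, with $\nu=t(\xi)$ we have $\bar P(y,z)=\hat P\bigl(y+\frac{\nu z}{1-s\nu}a,\frac{z}{1-s\nu}\bigr)$. This is a polynomial in $z$ whose coefficients are piecewise polynomials on a fixed fan. For fixed $s$ its leading coefficient is $\alpha_0+O(|\xi|)$. Moreover, $\pr(\xi,1)$ is a multiple of $(\bar\xi,1)$, where $\bar\xi=(\xi-\nu a)/(1-s\nu)$ tends to $0$ with $\xi$. Thus, for fixed $s$ and small $\lambda$, the pair $(\bar P,\bar\xi)$ is an equation on $H$, and its space of linear functions is identified with $\bar A$ by $\pr$. We call it the link equation.

For a candidate $\cc=(\varphi,w)$ we set
\[\bar w:=w-\pair{w}{b}\,t'\in\bar A\otimes\PP^{k-1}(V),\qquad E_\cc:=\pair{w}{b}-R(\gamma)\in\PP^{k-1}(V).\]
These definitions give the pointwise identity
\begin{equation}\label{defect}
D_\cc=\bar P(\pr\gamma)-\pair{\bar w}{\pr\gamma}-t'(\gamma)E_\cc\qquad\text{on }O.
\end{equation}
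\end{defconst}

So a solution induces a solution of the link equation along any hypersurface on which $E_\cc$ vanishes. As $E_\cc$ has degree $k-1$, the induction hypothesis helps us to find such hypersurfaces.

\begin{lemma}\label{factor}
Let $\cc$ be a candidate and $\eps>0$. Then there is an $s$ such that, for small $\lambda$,
\[E_\cc=\kappa\,u_1\cdots u_{k-1}+\pair{v}{\gamma}\]
with bounded families $\kappa\in\Q$, $u_i\in\PP^1(V)$ and $v\in\bar A\otimes\PP^{k-2}(V)$, where each $u_i$ is $\eps$-close to $t$. If $k=2$, then $v=0$ and $\kappa$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
We first let $s$ vary too. As index set we take the pairs $(\lambda,s)$ with $\lambda$ small, $s$ large, and $s|\xi|$ less than a small constant. Expand
\[\hat P(x-\theta_1a,\varphi(x)-\theta_2)=\sum_{i+j\leq k}f_{ij}(x)\,\theta_1^i\theta_2^j.\]
The $f_{ij}\in\PP^{k-i-j}(V)$ are bounded and independent of $s$, and $f_{0k}=(-1)^k\alpha_0$. With $\theta:=s\,t'(\gamma)$ we obtain
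\[\frac1sE_\cc=\pair{w}{(a/s,1)}+\sum_{(i,j)\neq(0,0)}s^{-i}f_{ij}\,\theta^{i+j-1}=\sum_{j=0}^{k-1}\beta_j\,\theta^{k-1-j},\]
where the $\beta_j\in\PP^j(V)$ are bounded uniformly in $(\lambda,s)$ and $\beta_0=(-1)^k\alpha_0+O(1/s)$.

The map $x\mapsto x':=x-\varphi(x)\xi$ has a bounded piecewise linear inverse; this follows by applying lemma \ref{bounded}(2) to $T-\varphi(x'+T\xi)$. Hence
\[Q(x',T):=\sum_{j=0}^{k-1}\frac{\beta_j(x)}{\beta_0}\,T^{k-1-j}\]
is a bounded family of monic polynomials of degree $k-1$. We apply proposition \ref{split} to $Q$ and the vectors $\xi':=(a-s\xi)/s$, which are short as soon as $s$ is large. Substituting $T=\theta$ gives
\[E_\cc=s^k\beta_0\prod_{i=1}^{k-1}\Bigl(t'(\gamma)-\frac{\psi_i(x')}{s}\Bigr)+s\beta_0\pair{W(x',\theta)}{x'-\theta\xi'},\]
with $\psi_i$ bounded uniformly in $(\lambda,s)$. The vector $x'-\theta\xi'$ is the value at $\gamma$ of the linear map $(x,T)\mapsto x-T\xi-t'(x,T)(a-s\xi)$, which kills both $(\xi,1)$ and $b$. So the last summand has the required form $\pair{v}{\gamma}$; it is absent for $k=2$.

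Now we fix $s$ so large that the pieces of $x\mapsto\psi_i(x')/s$ have norm at most $\eps/2$. For this $s$ and small $\lambda$, the function $t'(\gamma)$ is $\eps/2$-close to $t$. The claim follows with $\kappa=s^k\beta_0$.
\end{proof}

The zero sets of the $u_i$ lie close to the hyperplane $H$. The next lemma bends one of them into the prescribed shape $\{g=0\}$.

\begin{lemma}\label{cut}
Let $\cc$ be a candidate and $\eta>0$. Then there are an $s$, a candidate $\cc'$ obtained from $\cc$ by finitely many moves, and a bounded family $h\in\PP^1(H)$, such that $|h(y)-h_0(y)|\leq\eta|y|$ for all $y$ and $E_{\cc'}$ vanishes on $S:=\{t=h(y)\}$.
\end{lemma}

\begin{proof}
Let $0<\eps\leq\frac12$ with $\eps|a|\leq\frac12$, and put $C_0=|t|+1$ and $C_1=3+rC_0$. We choose $s$ as in lemma \ref{factor}. We will construct $\cc'$ and a bounded family $p\in\PP^1(V)$ such that
\begin{itemize}
\item[(i)] $E_{\cc'}$ vanishes wherever $p$ does,
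\item[(ii)] the slopes of $p$ along $a$ are bounded below by a positive constant,
\item[(iii)] on the unit sphere, $g>C_1\eps$ implies $p>0$, and $g<-C_1\eps$ implies $p<0$.
\end{itemize}
This suffices. By (ii) and lemma \ref{bounded}(2) the zero set of $p$ is the graph of a bounded family $h$. On this graph (iii) gives $|h-h_0|=|g|\leq C_1\eps(|y|+|h|\cdot|a|)$, which implies $|h-h_0|\leq\eta|y|$ if $\eps$ was chosen small enough.

\emph{The case $k\geq3$.} Put $\tilde\ell_j=\ell'_j(\gamma)$. Its pieces tend to $\ell_j$ as $\xi$ tends to $0$. Starting from $p_1=u_1$ and $q_1=u_2$, we define for $j=2,\ldots,r$
\[\tilde q_j=q_{j-1}+\tilde\ell_j-\tilde\ell_{j-1},\qquad p_j=\min\{p_{j-1},\tilde q_j/\eps\},\qquad q_j=\max\{\eps p_{j-1},\tilde q_j\},\]
and we set $p=p_r$. We have $p_jq_j=p_{j-1}\tilde q_j$ and $\ell'_j-\ell'_{j-1}\in\bar A$. It follows that
\[E_\cc=\kappa\,p\,q_r\,u_3\cdots u_{k-1}+\pair{v'}{\gamma}\]
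for a bounded family $v'\in\bar A\otimes\PP^{k-2}(V)$. The move given by $\omega=t'\wedge v'$ adds $t'(\gamma)v'-\pair{v'}{\gamma}t'$ to $w$, so it subtracts $\pair{v'}{\gamma}$ from $E_\cc$. This proves (i).

The slopes of $u_1,u_2$ along $a$ are at least $\frac12$, and those of $\tilde\ell_j-\tilde\ell_{j-1}$ tend to $0$ with $\xi$. By induction, the slopes of $p_j$ and $q_j$ are at least $\eps^{j-1}/2$ for small $\lambda$. This proves (ii).

For (iii) put $d_j=q_j-\tilde\ell_j$. Then
\[\tilde q_j=\tilde\ell_j+d_{j-1},\qquad d_j=\max\{\eps p_{j-1}-\tilde\ell_j,\,d_{j-1}\},\qquad p=\min\{u_1,\tilde q_2/\eps,\ldots,\tilde q_r/\eps\}.\]
On the unit sphere and for small $\lambda$ we have $|\tilde\ell_j-\ell_j|\leq\eps$, $|u_1-\ell_1|\leq\eps$, $|d_1|\leq2\eps$ and $p_j\leq u_1\leq C_0$. Since $d_j\geq d_1$, the inequality $g>3\eps$ implies $p>0$. If on the other hand $p\geq0$, then $\ell_1\geq-\eps$, and $-\tilde\ell_j\leq d_{j-1}$ for $j\geq2$. This gives $d_j\leq d_{j-1}+C_0\eps$, and therefore $\ell_j\geq-C_1\eps$ for all $j$.

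\emph{The case $k=2$.} Here $R(\zeta+d\,o)=R(\zeta)+\rho d$ for a bounded family of constants $\rho$. Hence replacing $(\varphi,w)$ by $(\varphi+d,w+d\mu)$ changes $E_\cc$ by
\begin{equation}\label{change}
d\cdot(\mu(b)-\rho).
\end{equation}
We apply the moves given by $\mu=m_j\ell'_j$ for $j=2,\ldots,r$ in turn, with large constants $m_j$. By \eqref{fold} and \eqref{change}, the $j$-th move adds $\kappa_j\min\{0,f_j\}$ to $E_\cc$, where
\[\kappa_j=\frac{m_j(m_j-\rho)}{\alpha_0-\mu(o)},\qquad f_j=\ell'_j(\gamma)+\frac{\pair{w}{o}-2\alpha_0\varphi-\alpha_1}{m_j}.\]
In these formulas $(\varphi,w)$ is the candidate just before the move, which does not depend on $m_j$. Taking first $m_j$ large and then $\lambda$ small, we ensure that $f_j$ is $\eps$-close to $\ell_j$ and that $\kappa_j\eps>\kappa C_0$. At the end we have
\[p:=E_{\cc'}=\kappa u_1+\sum_{j=2}^r\kappa_j\min\{0,f_j\}.\]
The slopes of $p$ along $a$ are at least $\kappa/2$. On the unit sphere, $g>2\eps$ implies $p=\kappa u_1>0$. If $g<-2\eps$, then $u_1<0$ or $f_j<-\eps$ for some $j$, and in both cases $p<0$.
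\end{proof}

\begin{lemma}\label{lift}
Let $h\in\PP^1(H)$ be a bounded family, put $\iota(y)=y+h(y)a$, and assume that $S=\iota(H)$ lies in $O\cup\{0\}$. Let $\cc$ be a candidate with $E_\cc=0$ on $S$. Then
\[\cc|_S:=(\varphi\circ\iota-sh,\ \bar w\circ\iota)\]
is a candidate for the link equation, with defect $D_\cc\circ\iota$. Every move of $\cc|_S$ is induced by a move of $\cc$ which does not change $E_\cc$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{defect}. For $k\geq3$, the move given by $\bar\omega\in\bigwedge^2\bar A\otimes\PP^{k-2}(H)$ is induced by $\omega(y+ta):=\bar\omega(y)$. This does not change $E_\cc$ because $\omega(\gamma,b)=0$.

For $k=2$, we lift $\bar\mu\in\bar A$ to $\mu=\bar\mu+\rho t'$. For any $d$, adding $(d,d\mu)$ to $\cc$ does not change $E_\cc$ by \eqref{change}, and it adds $(d,d\bar\mu)$ to $\cc|_S$. By \eqref{defect}, the quadratic polynomial \eqref{fold} for $\cc$ at $\iota(y)$ is therefore the same as the one for $\cc|_S$ at $y$. So the two moves use the same value of $d^*$.
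\end{proof}

\begin{proof}[Proof of proposition \ref{extend}]
We use induction on $\dim V$; for $V=0$ there is nothing to prove. After refining $\Sigma$ we can assume that it is simplicial and has a subfan $F$ such that $K\subseteq|F|$ and $D_\cc$ vanishes near $|F|$. We add the remaining cones one at a time. So let $\tau\in\Sigma\setminus F$ be a cone whose proper faces lie in $F$. It is enough to find a candidate whose defect vanishes near $|F|\cup\tau$, and which agrees near $|F|$ with a candidate obtained from $\cc$ by moves.

\emph{Step 1: cutting.} Let $U\supseteq|F|\setminus\{0\}$ be an open cone on which $D_\cc$ vanishes. The open star $O$ of $\tau$ is disjoint from $|F|$. Pick $a$ in the relative interior of $\tau$. Apart from the origin, the closed cone $\tau\setminus U$ lies in the relative interior of $\tau$. Hence there is a strictly convex polyhedral cone $\Omega\subseteq O\cup\{0\}$ whose interior in $V$ contains $a$ and all non-zero points of $\tau\setminus U$. We write $\Omega=\{\ell_1,\ldots,\ell_r\geq0\}$ with $\ell_j(a)=1$ and use the notation of construction \ref{link}, so that $\Omega=\{t\geq h_0(y)\}$.

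By convexity $\Omega\cap V_\tau\subseteq\tau$. Thus all non-zero points of $\partial\Omega\cap V_\tau$ lie in $U$. Put
\[\bar K=V_\tau\cap H,\qquad\Omega^+=\{t\geq h_0(y)-\eta|y|\},\qquad\Omega^-=\{t>h_0(y)+\eta|y|\}.\]
By compactness we can choose $\eta>0$ and an open cone $U_1\subseteq H$ containing $\bar K\setminus\{0\}$ such that $\Omega^+\subseteq O\cup\{0\}$ and
\begin{equation}\label{band}
y+ta\in U\quad\text{whenever }y\in U_1\text{ and }|t-h_0(y)|\leq\eta|y|.
\end{equation}
It follows that $\tau\setminus\{0\}\subseteq U\cup\Omega^-$. We apply lemma \ref{cut} with this $\eta$ and call the new candidate $\cc$ again. Now $E_\cc$ vanishes on $S=\{t=h(y)\}$, and $\Omega^-\subseteq\{t\geq h(y)\}\subseteq\Omega^+$.

\emph{Step 2: coning.} By \eqref{band} and lemma \ref{lift}, the defect of $\cc|_S$ vanishes on $U_1$. By induction there is a solution $(\varphi^*,w^*)$ of the link equation which agrees near $\bar K$ with a candidate obtained from $\cc|_S$ by moves. We lift these moves to $\cc$ by lemma \ref{lift}. So we can assume that $(\varphi^*,w^*)=\cc|_S$ on an open cone $U_2\supseteq\bar K\setminus\{0\}$. Define a candidate $\hat\cc=(\hat\varphi,\hat w)$ on $V$ by
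\[\hat\varphi(x)=\varphi^*(y)+st,\qquad\hat w(x)=w^*(y)+R(x,\hat\varphi(x))\,t'.\]
Then $E_{\hat\cc}=0$, and \eqref{defect} shows that $D_{\hat\cc}$ vanishes on all of $O$. Since $E_\cc=0$ on $S$, we also have
\begin{equation}\label{match}
\hat\cc(\iota(y))=\cc(\iota(y))\qquad\text{for }y\in U_2\cup\{0\}.
\end{equation}

\emph{Step 3: gluing.} Choose a complete simplicial fan in $H$ so fine that all its cones which meet $\bar K\setminus\{0\}$ lie in $U_2\cup\{0\}$. Let $B$ be the union of these cones; it is a neighbourhood of $\bar K\setminus\{0\}$. Fix generators $v$ of the rays of this fan. If $y=\sum y_vv$ is written in the generators of a cone containing it, and $d\geq0$, we put $y^{(d)}=\sum\max\{y_v-d,0\}\,v$. The formula
\[\Theta(x)=\begin{cases}x&\text{if }t\leq h(y),\\ \iota\bigl(y^{(t-h(y))}\bigr)&\text{if }t\geq h(y)\end{cases}\]
defines a bounded family of continuous piecewise linear maps. Therefore
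\[\cc^{\mathrm{new}}:=\hat\cc+(\cc-\hat\cc)\circ\Theta\]
is a candidate. It equals $\cc$ where $t\leq h(y)$. In particular it equals $\cc$ outside $\Omega^+$, and hence near $|F|$.

Now consider a point with $t\geq h(y)$. If $y\in B$, then $y^{(t-h(y))}\in B$. If $x$ lies in a sufficiently narrow open cone around $a$, then $y^{(t-h(y))}=0$; this cone can be chosen independent of $\lambda$ because $h$ is bounded. In both cases $\cc^{\mathrm{new}}(x)=\hat\cc(x)$ by \eqref{match}. So there is a fixed open cone $U_3\supseteq\tau\setminus\{0\}$ such that $\cc^{\mathrm{new}}=\hat\cc$ on $U_3\cap\{t\geq h(y)\}$.

Finally let $x\neq0$ lie in the open cone $U_3\cap(U\cup\Omega^-)$, which contains $\tau\setminus\{0\}$. If $t\geq h(y)$, then $x\in O$ and $\cc^{\mathrm{new}}(x)=\hat\cc(x)$. If $t<h(y)$, then $x\in U$ and $\cc^{\mathrm{new}}(x)=\cc(x)$. Either way the defect of $\cc^{\mathrm{new}}$ vanishes at $x$.
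\end{proof}

We can now close the induction on $k$.

\begin{proof}[Proof of proposition \ref{split}]
By lemma \ref{bounded}(3) we can write $P_\lambda(x,T)=P_0(\Phi_\lambda x,T)$ for a single monic polynomial $P_0$ over $\R^N$ and bounded linear maps $\Phi_\lambda$. The claim for $P_0$ and the vectors $\Phi_\lambda\xi_\lambda$ pulls back to the claim for $P_\lambda$ and $\xi_\lambda$. Thus we can assume that $P$ does not depend on $\lambda$, so that $(P,\xi)$ is an equation.

Proposition \ref{extend} with $K=\{0\}$ and $\cc=(0,0)$ yields a solution. As every element of $A$ is a linear function of $x-T\xi$, this means that $P(x,\varphi)=\pair{w_0}{x-\varphi\xi}$ for bounded families $\varphi\in\PP^1(V)$ and $w_0\in V^\vee\otimes\PP^{k-1}(V)$. Let $Q$ be the quotient of $P(x,T)-P(x,\varphi)$ by $T-\varphi$. Then
\[P(x,T)=(T-\varphi)\bigl(Q+\pair{w_0}{\xi}\bigr)+\pair{w_0}{x-T\xi}.\]
The second factor is a bounded family of monic polynomials of degree $k-1$, and we apply the induction hypothesis to it.
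\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply proposition \ref{split} to a single polynomial with $\xi=0$, and put $\varphi_i=-\psi_i$. For the last statement, split $T^k-f$ and substitute $T=\psi_1$.
\end{proof}

\section{Cycles on matroid varieties}

We use the tropical cycles and intersection products of \cite{AR}, extended linearly to rational weights and to rational functions with slopes in $\Q$. Cycles need not be fans, and their vertices may be real. If $f\in\PP^k(\R^n)$ is written as a sum of products of piecewise linear functions, then iterated intersection gives a fan cycle $f\cdot\R^n$ which depends only on $f$. Every fan cycle of codimension $k$ arises in this way, and $f\cdot\R^n=0$ if and only if $f\equiv0$ (see \cite{KP} and \cite[theorem 3.4, proposition 3.7]{Fra}).

As in \cite[section 4]{Fra}, we write $\trop(M)$ for the Bergman fan cycle of a loopfree matroid $M$, and $\trop(M)/L$ for its quotient by a lineality space $L$. The cycle $\R^n$ is a special case. We denote the $j$-th elementary symmetric polynomial by $e_j$.

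\begin{theorem}\label{tropical}
Let $X=\trop(M)/L$ and $k\geq1$.
\begin{enumerate}
\item For any subcycles $C_1,\ldots,C_k$ of $X$ of codimensions $1,\ldots,k$ there are rational functions $\varphi_1,\ldots,\varphi_k$ such that $C_j=e_j(\varphi_1,\ldots,\varphi_k)\cdot X$ for all $j$.
\item For any subcycle $C$ of codimension $k$ there is a rational function $\varphi$ such that $C=\varphi^k\cdot X$.
\end{enumerate}
If the given cycles are fan cycles, then the functions can be chosen to be fan functions.
\end{theorem}

Clearing denominators, we see that every subcycle of $X$ has a positive multiple which is a complete intersection in the original integral sense of \cite{AR}. To deduce the theorem from section 3 we need a global form of \cite[theorem 4.1]{Fra}:

\begin{lemma}\label{global}
Let $V$ be the ambient space of $X=\trop(M)/L$. Every subcycle $C$ of $X$ of codimension $j\geq1$ is a sum of cycles $(f_1\circ\Phi)\cdots(f_j\circ\Phi)\cdot X$, with integer affine maps $\Phi:V\to\R^N$ and $f_i\in\PP^1(\R^N)$. If $C$ is a fan cycle, then the maps $\Phi$ can be chosen linear.
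\end{lemma}

\begin{proof}
For $X=\R^n$ this holds because every cycle in $\R^n$ is a sum of translated fan cycles \cite[theorem 5.4]{AHR}. The reduction to this case is carried out in the proof of \cite[theorem 4.1]{Fra}, and it uses only pull-backs along linear maps. Namely, parallel elements are removed by a linear isomorphism. If there are none and $\trop(M)\neq\R^n$, then $C$ is a sum of pull-backs of cycles along the coordinate projections $\trop(M)\to\trop(M\setminus\{i\})$, where $i$ is not a coloop. Finally one passes from $\trop(M)$ to $\trop(M)/L$ along a linear section. By \cite[proposition 3.28]{Fra} these pull-backs preserve expressions of the stated form. All cycles involved are fan cycles if $C$ is.
\end{proof}

\begin{proof}[Proof of theorem \ref{tropical}]
We apply lemma \ref{global} to the given cycles and collect all maps that occur, together with the identity of $V$, in one injective affine map $\Phi:V\to\R^N$. For a sum of products $f$ of functions in $\PP^1(\R^N)$, let $\Phi^*f\cdot X$ be the corresponding sum of intersection products on $X$. The projection formula and the compatibility of divisors with stable intersection (see \cite[section 2]{AHR}) give
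\[\Phi_*(\Phi^*f\cdot X)=(f\cdot\R^N)\cdot\Phi_*X.\]
Since $\Phi_*$ is injective, $\Phi^*f\cdot X$ depends only on the class of $f$ modulo linear functions. By construction $C_j=\Phi^*\alpha_j\cdot X$ and $C=\Phi^*f\cdot X$ for suitable $\alpha_j\in\PP^j(\R^N)$ and $f\in\PP^k(\R^N)$. It remains to apply theorem \ref{main} on $\R^N$ and to compose the resulting functions with $\Phi$.
\end{proof}

\begin{remark}
The functions cannot be required to be convex, even if the cycle is effective. Let $C$ be the sum of two complementary coordinate planes in $\R^4$. On the span of the four functions $\max\{x_i,0\}$, the form $(f,g)\mapsto\deg(f\cdot g\cdot C)$ has two positive eigenvalues. If $C$ were cut out by two convex fan functions, this would contradict the Alexandrov--Fenchel inequality.
\end{remark}

In the language of polytopes, we have to allow formal differences $P-Q$, to which the mixed volume $\MV$ extends by multilinearity. The following corollary needs no rationality assumption.

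\begin{corollary}\label{mixed}
Let $1\leq k\leq n$, let $P_{ij}\subseteq\R^n$ be finitely many polytopes and let $c_i\in\R$. Then there are polytopes $P,Q$ such that
\[\sum_ic_i\MV(P_{i1},\ldots,P_{ik},K_{k+1},\ldots,K_n)=\MV(P-Q,\ldots,P-Q,K_{k+1},\ldots,K_n)\]
for all convex bodies $K_{k+1},\ldots,K_n$.
\end{corollary}

\begin{proof}
The support functions $h_{P_{ij}}$ are maxima of real linear functions, and each $c_ih_{P_{i1}}$ is a maximum or a minimum of such. Hence $\sum_ic_ih_{P_{i1}}\cdots h_{P_{ik}}=f\circ\Phi$ for a real linear map $\Phi$ to some $\R^N$ and $f\in\PP^k(\R^N)$. Choose $\varphi$ with $f\equiv\varphi^k$. Like every piecewise linear function, $\varphi\circ\Phi$ is a difference $h_P-h_Q$ of support functions of polytopes.

By \cite[theorem 1.2]{Est}, the mixed volume of $n$ real polytopes is a linear function of the product of their support functions. It vanishes if one of the factors is linear, since the corresponding polytope is a point. This proves the claim when the $K_i$ are polytopes, and the general case follows by continuity.
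\end{proof}

We end the section by showing that $\Q$ cannot be replaced by any of its proper subrings.

\begin{proposition}\label{primes}
Let $k\geq2$ and let $p$ be a prime. Then there is an effective fan cycle $C$ of codimension $k$ in some $\R^n$, with integer weights, such that the following holds: if $m\in\Z$ and $mC=\varphi_1\cdots\varphi_k\cdot\R^n$ for rational functions $\varphi_i$ with integer slopes, then $p$ divides $m$.
\end{proposition}

\begin{proof}
Put $N=k+p-1$ and $Z=(\mathbb P^N_{\mathbb C})^{2k}$, with hyperplane classes $x_1,\ldots,x_k,y_1,\ldots,y_k$. Let $C$ be the Minkowski weight \cite{FS} of the class $\alpha=x_1\cdots x_k+y_1\cdots y_k$. Suppose that $mC=\varphi_1\cdots\varphi_k\cdot\R^n$ with $m$ prime to $p$. Passing to the star at the origin, we can assume that the $\varphi_i$ are fan functions \cite[remark 3.18]{Fra}. They define divisors $D_i$ on a smooth toric modification $\pi:Z'\to Z$, and $m\pi^*\alpha=D_1\cdots D_k$ in $H^*(Z',\Z)$.

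Let $\mathcal P$ be the first Steenrod power on cohomology with coefficients in $\F_p$, or $\mathrm{Sq}^2$ if $p=2$. As there is no odd cohomology, $\mathcal P$ is a derivation, and $\mathcal P(D)=D^p$ for divisors. Hence $\pi^*\mathcal P(\alpha)=\pi^*\alpha\cdot\sum D_i^{p-1}$. Pushing forward, we see that $\alpha$ divides $\mathcal P(\alpha)$ in $H^*(Z,\F_p)$. Since $\mathcal P(\alpha)$ has degree $N$, the same is true in the polynomial ring over $\F_p$. But
\[\mathcal P(\alpha)=\alpha\sum y_i^{p-1}+x_1\cdots x_k\Bigl(\sum x_i^{p-1}-\sum y_i^{p-1}\Bigr),\]
and $\alpha$ is coprime to $x_1\cdots x_k$. So $\alpha$ divides $\sum x_i^{p-1}-\sum y_i^{p-1}$. Setting $x_1=y_1=0$ gives a contradiction, because $k\geq2$.
\end{proof}

\section{Cycles on algebraic varieties}

For toric varieties, refining a fan is a birational modification, so theorem \ref{main} is a statement about their Chow rings. The toric case turns out to imply the general one. We write $\CH^*(Y)_\Q$ for the operational Chow ring with rational coefficients \cite[chapter 17]{Ful}; for smooth $Y$ this is the usual Chow ring.

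\begin{theorem}\label{algebraic}
Let $X$ be a smooth quasi-projective variety over a field, and let $\alpha_j\in\CH^j(X)_\Q$ for $j=1,\ldots,k$. Then there are a projective birational morphism $\pi:Y\to X$ and $\Q$-Cartier $\Q$-divisors $D_1,\ldots,D_k$ on $Y$ such that
\[\pi^*(1+\alpha_1+\ldots+\alpha_k)=(1+D_1)\cdots(1+D_k)\quad\text{in }\CH^*(Y)_\Q.\]
In characteristic $0$ the variety $Y$ can be chosen smooth.
\end{theorem}

\begin{proof}
The first step is the argument of \cite[theorem 20]{MPS}. The Chern character of $X$ is an isomorphism over $\Q$ \cite[example 15.2.16]{Ful}, so the $\alpha_j$ are polynomials in the Chern classes of finitely many vector bundles. Let $X'$ be the closure of a rational section of the fibre product of their complete flag bundles. Then $X'\to X$ is projective and birational, and on $X'$ the $\alpha_j$ are polynomials in first Chern classes of line bundles.

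Every line bundle on $X'$ is a quotient of two globally generated ones. Choosing non-zero generating sections, we obtain a morphism $f:X'\to Z$ to a product of projective spaces, whose image meets the torus $G\subseteq Z$, and classes $\beta_j\in\CH^j(Z)_\Q$ such that $\alpha_j$ pulls back to $f^*\beta_j$.

The rational Chow ring of the smooth complete toric variety with fan $\Sigma$ is $\PP^*(\Sigma)$ modulo linear functions, compatibly with refinements \cite{Bri}. We apply theorem \ref{main} to piecewise polynomials representing the $\beta_j$. The resulting congruence involves finitely many piecewise polynomials, so it holds on some unimodular projective refinement of the fan of $Z$. On the corresponding toric variety $Z'$, the $\beta_j$ are thus the elementary symmetric functions of $k$ $\Q$-divisors. Let $Y$ be the closure of $f^{-1}(G)$ in $X'\times_ZZ'$, and pull these divisors back to $Y$. In characteristic $0$ we replace $Y$ by a projective resolution of singularities.
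\end{proof}

\begin{corollary}
Let $X$ be a smooth quasi-projective variety and $k\geq1$.
\begin{enumerate}
\item For every $\alpha\in\CH^k(X)_\Q$ there are a projective birational morphism $\pi:Y\to X$ and a $\Q$-Cartier $\Q$-divisor $D$ with $\pi^*\alpha=D^k$.
\item For all $\alpha_j\in\CH^j(X)_\Q$, $j=1,\ldots,k$, there are a projective birational morphism $\pi:Y\to X$, an integer $m\geq1$ and a vector bundle $\mathcal E$ of rank $k$ on $Y$ such that $c_j(\mathcal E)=m^j\pi^*\alpha_j$ in $\CH^j(Y)_\Q$ for all $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $\alpha_1=\ldots=\alpha_{k-1}=0$ and $\alpha_k=-\alpha$ in theorem \ref{algebraic}. Then $T^k-\pi^*\alpha=\prod(T+D_i)$, so $D=-D_1$ has the required property. For (2), choose $m$ such that all $mD_i$ are Cartier and put $\mathcal E=\bigoplus\mathcal O_Y(mD_i)$.
\end{proof}

\begin{remark}
The Steenrod argument in the proof of proposition \ref{primes} works for every smooth projective birational modification of $Z$, toric or not; for $p=2$ one uses that $\mathrm{Sq}^1$ vanishes on integral classes. Hence rational coefficients are also necessary in theorem \ref{algebraic} and its corollary.
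\end{remark}

\noindent{\footnotesize Where an arXiv number is given, the numbering of statements refers to the arXiv version.}

\end{document}
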